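\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{definition}[propo]{Definition}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{thm}[propo]{Theorem}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\reals{{\mathbb R}}
\def\cF{{\cal F}}
\def\eps{\varepsilon}
\def\de{{\rm d}}
\def\<{\langle}
\def\>{\rangle}
\def\sT{{\sf T}}
\def\op{{\rm op}}
\def\Tr{{\rm Tr}}
\def\htheta{\widehat{\theta}}
\def\hw{\widehat{w}}
\def\hv{\widehat{v}}

\title{Minimax Risk of Private Gradient Methods: $n\mu/d\to a\in(0,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Private gradient descent sees its data only through sums of bounded functions of the records, perturbed by Gaussian noise. We determine the smallest error that any algorithm of this kind can attain in a Gaussian single-index model. The algorithm may choose the functions adaptively and arbitrarily, and may reuse the data for any number of rounds.

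Let the sample size $n$, the dimension $d$ and the Gaussian privacy parameter $\mu$ obey $d\to\infty$, $\mu\to0$ and $n\mu/d\to a$. We prove that the minimax squared error tends to $1/(1+s_*)$, where
\[
\int_0^{s_*}\frac{\de s}{\kappa\big(s/(1+s)\big)^2}=a^2 .
\]
Here $\kappa(\rho)$ is the $L^1$ norm of the score, smoothed by the error of an estimate with squared overlap $\rho$. A noisy sign-gradient method attains this limit. In linear regression with noise variance $\sigma^2$, the limiting risk $R$ solves
\[
\frac{\pi}{2}\Big\{\sigma^2\Big(\frac1R-1\Big)+\log\frac1R\Big\}=a^2 .
\]
In logistic and probit regression the same formula gives the exact minimax risk over \emph{all} private estimators. In phase retrieval $s_*=0$ for every $a$: all noisy-sum algorithms break down, although other private estimators find the signal.
\end{abstract}

\section{Introduction}

In 2005 Blum, Dwork, McSherry and Nissim \cite{BDMN05} proposed a simple way to learn from confidential records. The analyst submits a bounded function, and the curator returns its sum over the records, plus Gaussian noise. When the function is a clipped gradient and the exchange is repeated, the result is private gradient descent \cite{SCS13,BST14,Aba16}, now the standard method of private machine learning.

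The analyst has a great deal to choose: the model, the loss, the clipping rule, the step sizes, the noise schedule and the number of passes. How small can the error be made, if all of these are chosen as well as possible? Even for linear regression with Gaussian covariates, the answer has been known only up to constant factors. We give the exact answer in a high-dimensional limit.

\subsection{Noisy-Sum Algorithms}

The records $z_i=(x_i,y_i)$, $i\le n$, are i.i.d.\ from the single-index model
\begin{equation}\label{eq:model}
x_i\sim N(0,I_d),\qquad y_i\mid x_i\ \sim\ p(y\mid\<x_i,\theta\>)\,\nu(\de y).
\end{equation}
The unit vector $\theta\in\reals^d$ is unknown. The link $p$, a density with respect to a $\sigma$-finite measure $\nu$, is known and does not depend on $d$. Write $p'=\partial_tp(y\mid t)$, and let $S(t,y)=p'/p$ be the score. We assume throughout that $p$ is locally Lipschitz in $t$, and that the Fisher information $I=\E\,S(\<x,\theta\>,y)^2$ is finite.

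\begin{definition}\label{def:alg}
A {\em noisy-sum algorithm with budget $\mu$} runs for finitely many rounds. In round $k$ it chooses functions $q_{k,1},\dots,q_{k,n}$ from records to $\reals^m$, using an independent random seed and the earlier answers. It receives
\[
Y_k=\sum_{i=1}^n q_{k,i}(z_i)+W_k,\qquad W_k\sim_{\rm iid}N(0,I_m).
\]
With $\|q\|_\infty=\sup_z|q(z)|$, it must always obey
\[
\sum_k\|q_{k,i}\|_\infty^2\le\mu^2\qquad\text{for each } i.
\]
Its output is any function of the seed and the answers.
\end{definition}

The dimension $m$ and the number of rounds may grow with $d$ at any rate. Nothing beyond measurability is required of the queries, and computation is unlimited. The class contains private gradient descent on any architecture, with full batches or with publicly chosen minibatches. It also contains perturbation of sufficient statistics, the noisy power method \cite{HP14}, and correlated-noise schemes that compute one gradient per record \cite{Kai21}.

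\subsection{Rates, and Formulas for Particular Algorithms}

Earlier work follows two lines. The first determines \emph{rates}. Tracing arguments \cite{DSSUV15} led Cai, Wang and Zhang \cite{CWZ21,CWZ23} to lower bounds for private linear and generalized linear models. Gradient methods match these up to logarithms in linear regression \cite{VTJ22,Bro24}. Bombari, Luo, Seroussi and Mondelli \cite{BLSM25} removed the logarithms, and showed that the minimax rate there is $d/n+d^2/(n\mu)^2$. Menart and Nikolov \cite{MN25} bounded from below the number of calls that an optimizer must make to a private gradient oracle.

The second line gives \emph{exact formulas} for specified algorithms, with $n/d$ and $\mu$ fixed. Dwork, Tankala and Zhang \cite{DTZ24} treat output perturbation, objective perturbation, and noisy gradient descent with a bounded number of iterations. The paper \cite{BLSM25} describes one-pass clipped gradient descent by differential equations, and finds that aggressive clipping helps. These formulas allow one tuning to be compared with another. They do not say whether some other algorithm does better.

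Without privacy, exact optimality within a class is known for online learning rules \cite{KC92} and for first order methods with a bounded number of iterations \cite{CMW20}. Both restrict the form of the update, which Definition \ref{def:alg} does not.

\subsection{The Critical Sample Size}

Private estimation first becomes possible when $n$ is of order $d/\mu$. We work in the {\em critical limit} $CL(a)$:
\[
d\to\infty,\qquad \mu\to0,\qquad n\mu/d\to a\in(0,\infty).
\]
The condition $\mu\to0$ is met by the usual $(\eps,\delta)$ guarantee with $\eps$ fixed and $\delta\to0$, for which $\mu\sim\eps/\sqrt{2\log(1/\delta)}$.

Let $G_1,G_2$ be independent standard normal, and put
\begin{equation}\label{eq:kappa}
\kappa(\rho)=\E_{G_1}\int\Big|\E_{G_2}\,p'\big(y\mid\sqrt{\rho}\,G_1+\sqrt{1-\rho}\,G_2\big)\Big|\,\nu(\de y),\qquad 0\le\rho\le1 .
\end{equation}
Think of $\sqrt\rho\,G_1$ as the part of $\<x,\theta\>$ that the analyst can already predict. The remainder acts as extra Gaussian noise, as it does in high-dimensional $M$-estimation \cite{EBBLY13,DM16}. The norm is $L^1$ because the queries are bounded; an $L^1$ information also governs local privacy \cite{DR24}. Set $k(s)=\kappa(s/(1+s))$ and
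\begin{equation}\label{eq:sstar}
s_*=\sup\Big\{s\ge0:\ \int_0^s\frac{\de r}{k(r)^2}\le a^2\Big\},\qquad \rho_*=\frac{s_*}{1+s_*}.
\end{equation}
Our main result (Theorem \ref{thm:main}) is that, under $CL(a)$,
\begin{equation}\label{eq:main}
\inf_{\text{noisy-sum }\htheta}\ \sup_{|\theta|=1}\ \E|\htheta-\theta|^2\ \longrightarrow\ \frac1{1+s_*}.
\end{equation}
For arbitrary private estimators we prove the lower bound $1/(1+a^2\kappa(1)^2)$ (Theorem \ref{thm:central}). The two expressions agree when $\kappa$ is constant, which is the case for every monotone binary link.

\subsection{Breakdown}

If $\kappa(0)=0$, the integral in \eqref{eq:sstar} diverges and $s_*=0$. This happens for every even link, and in particular for phase retrieval. Then no noisy-sum algorithm finds a vector correlated with $\theta$, however large $a$ is. The failure is not forced by privacy: the exponential mechanism succeeds once $a$ exceeds a constant (Corollary \ref{coro:break}).

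\subsection{Illustration}

In linear regression with noise variance $\sigma^2$, squared error $R$ requires
\begin{equation}\label{eq:linear}
n\sim\frac d\mu\,\sqrt{\frac\pi2\Big\{\sigma^2\Big(\frac1R-1\Big)+\log\frac1R\Big\}}
\end{equation}
records, and this many suffice. The first term in braces is paid by every private estimator. The logarithm comes from the extra Gaussian noise, and it persists however small $\sigma$ is. Table \ref{table:lin} gives some values. In this model the optimal query uses only the sign of the residual, the most aggressive clipping possible.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|ccc|ccc}
 &\multicolumn{3}{c|}{$\sigma=1$}&\multicolumn{3}{c}{$\sigma=0.1$}\\
Target error $R$ & 0.5&0.1&0.01&0.5&0.1&0.01\\ \hline
Best noisy-sum algorithm &1.63&4.21&12.76&1.05&1.94&2.96\\
Lower bound, any private estimator &1.25&3.76&12.47&0.13&0.38&1.25
\end{tabular}
\caption{The ratio $a=n\mu/d$ needed to reach squared error $R$ in linear regression.}\label{table:lin}
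\end{center}
\end{table}

\section{Reminders}

\subsection{Gaussian Differential Privacy}

Let $D^{-i}$ denote the dataset $D$ with record $i$ deleted, that is, replaced by a blank. An algorithm ${\cal M}$ is {\em $\mu$-GDP} \cite{DRS22} if, for all $D$ and $i$, testing ${\cal M}(D)$ against ${\cal M}(D^{-i})$ is at least as hard as testing $N(0,1)$ against $N(\mu,1)$. Noisy-sum algorithms are $\mu$-GDP when blanks contribute zero to the sums \cite{DRS22,ST22}. By data processing, $\mu$-GDP implies
\begin{equation}\label{eq:chi}
\chi^2\big({\cal M}(D)\,\|\,{\cal M}(D^{-i})\big)\le e^{\mu^2}-1 .
\end{equation}
So does $(\mu^2/2)$-zero-concentrated privacy \cite{BS16}.

\subsection{The Smoothed Score}

For $c\in[-1,1]$ write $\bar c=\sqrt{1-c^2}$, and define the kernels
\[
f_c(t_1,t_2,y)=p'(y\mid ct_1+\bar ct_2),\qquad f^\circ_c(t_1,t_2,y)=(\bar ct_1-ct_2)\,f_c(t_1,t_2,y).
\]
A bar over a kernel denotes its average over $t_2\sim N(0,1)$. We write $\|\cdot\|_1$ for the $L^1$ norm with $t_1,t_2$ independent standard normal and $y$ integrated against $\nu$. Thus $\|\bar f_c\|_1=\kappa(c^2)$, and $\|f_c^\circ\|_1\le\|f_c\|_1=\E|S|=\kappa(1)$.

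\begin{lemma}\label{lem:kappa}
The maps $c\mapsto f_c$ and $c\mapsto f^\circ_c$ are continuous in $L^1$. The function $\kappa$ is continuous and nondecreasing, and $k(s)\le\kappa(0)+\sqrt{Is}$.
\end{lemma}

Consequently $s_*=0$ if $\kappa(0)=0$. Otherwise $s_*$ is the value at time $1$ of the solution of $\dot s=a^2k(s)^2$, $s(0)=0$.

\subsection{Integration by Parts on the Sphere}

Write $P_\theta=I_d-\theta\theta^\sT$. If $\theta$ has a Lipschitz density $\pi$ on the unit sphere, and $U$ is a smooth tangent field, then
\begin{equation}\label{eq:ibp}
\E\big\{{\rm div}\,U+\<U,\nabla\log\pi\>\big\}=0 .
\end{equation}
For a fixed vector $v$, we have ${\rm div}(P_\theta v)=-(d-1)\<\theta,v\>$.

\section{State Evolution of Noisy Sign Descent}

Fix a number of rounds $K$ and functions $\psi_0,\dots,\psi_{K-1}$. Each $\psi_k(t,y)$ takes values in $[-1,1]$ and is Lipschitz in $t$, uniformly in $y$. Starting from $s^{(0)}=0$, define the scalars
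\[
c_k=\sqrt{\frac{s^{(k)}}{1+s^{(k)}}},\qquad
b_k=\E\int\psi_k(G_1,y)\,\bar f_{c_k}(G_1,y)\,\nu(\de y),\qquad
s^{(k+1)}=s^{(k)}+\frac{a^2b_k^2}{K}.
\]
Also put $b_k'=\E\,\partial_t\psi_k(G_1,y)$, where $y\sim p(\cdot\mid c_kG_1+\bar c_kG_2)$.

The algorithm starts from $V_0=0$ and a uniformly random unit vector $\hv_0$. Round $k=0,\dots,K-1$ has two steps.
\begin{description}
\item[Query.] Apply to every record the function
\[
q_k(x,y)=\frac{\mu}{\sqrt K}\,\psi_k(\<x,\hv_k\>,y)\,\frac{x}{|x|},
\]
and receive $Y_k$.
\item[Update.] Set
\[
V_{k+1}=V_k+\frac{ab_k}{\sqrt K}\Big(\frac{Y_k}{\sqrt d}-\frac{ab_k'}{\sqrt K}\,\hv_k\Big),\qquad \hv_{k+1}=\frac{V_{k+1}}{|V_{k+1}|}.
\]
\end{description}
The output $\htheta$ is the projection of $V_K/(1+s^{(K)})$ on the unit ball. The budget is $\mu$, and each round takes $O(nd)$ operations.

\begin{propo}\label{prop:upper}
Suppose that $b_0>0$. Under $CL(a)$, we have $\E|\htheta-\theta|^2\to1/(1+s^{(K)})$, uniformly in $\theta$. If $\kappa(0)>0$, then $s^{(K)}$ can be brought arbitrarily close to $s_*$, by taking $K$ large and $\psi_k$ close to ${\rm sign}\,\bar f_{c_k}$.
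\end{propo}

In Gaussian linear regression, ${\rm sign}\,\bar f_{c_k}(\<x,\hv_k\>,y)$ is the sign of the residual $y-\<x,c_k\hv_k\>$.

\section{An Envelope for All Noisy-Sum Algorithms}

We now show that no algorithm outruns the equation $\dot s=a^2k(s)^2$. There are two obstacles. Because the data are reused, the answers cannot be treated as noisy population means. Also, a query can measure the analyst's current overlap with $\theta$ very precisely. Such measurements carry a large Fisher information, yet we shall see that they are useless.

In this section $\theta$ is uniform on the sphere, and we fix a sequence of algorithms under $CL(a)$. In intermediate formulas $a$ stands for the ratio $n\mu/d$ itself.

\subsection{Continuous Time}

Put $\lambda_k=(n\mu)^{-1}\sum_i\|q_{k,i}\|_\infty$. By Jensen's inequality, $\sum_k\lambda_k^2\le1$. A round with $\lambda_k=0$ returns pure noise, which can be moved into the seed. Let every other round occupy a time interval of length $\lambda_k^2$, on which $q_{t,i}=q_{k,i}/(\mu\lambda_k)$. After the last round set $q_{t,i}=0$. Let the analyst observe
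\begin{equation}\label{eq:cont}
\de Y_t=\mu\sum_{i=1}^nq_{t,i}(z_i)\,\de t+\de W_t,\qquad 0\le t\le1,
\end{equation}
where $W$ is a Brownian motion independent of $\theta$, the data and the seed. The increment over round $k$ reproduces $\lambda_kY_k$, so it suffices to study \eqref{eq:cont}. With $q_t=n^{-1}\sum_iq_{t,i}$, we have
\begin{equation}\label{eq:budget}
\|q_t\|_\infty\le1,\qquad \int_0^1\|q_{t,i}\|_\infty^2\,\de t\le1\quad\text{for each } i.
\end{equation}

\subsection{Side Information}

We also reveal $Z=\gamma\theta+\sqrt\gamma\,\Xi$, where $\Xi\sim N(0,I_d)$ is independent of everything else. The queries do not use $Z$. Let $\cF_t$ be generated by the seed, $Z$ and $(Y_r)_{r\le t}$, and put
\[
v_t=\E[\theta\mid\cF_t],\qquad \rho_t=|v_t|^2,\qquad C_t={\rm Cov}(\theta\mid\cF_t).
\]
The next lemma is a standard use of stochastic localization \cite{Eld20,EM22}.

\begin{lemma}\label{lem:pin}
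One can choose $\gamma\in[0,\sqrt d]$ so that $\E\int_0^1\|C_t\|_\op\,\de t=O(d^{-1/4})$, and so that $\E\|C_t\|_\op=O(d^{-1/4})$ for each fixed rational $t$.
\end{lemma}

We fix this $\gamma$. For rational $t$ and any $\cF_t$-measurable $w$ with $|w|\le1$, it follows that
\begin{equation}\label{eq:pure}
\E\<\theta-v_t,w\>^2=O(d^{-1/4}).
\end{equation}

\subsection{The Score Identity}

Let $\zeta=1/\log\min(d,1/\mu)$, which tends to zero. Call a quantity {\em tame} if it is bounded by a fixed power of $1/\zeta$. A tame factor times a positive power of $\mu$ or of $1/d$ tends to zero. Put
\[
g_t=\frac1{1-\rho_t+\zeta},\qquad s_t=g_t\rho_t .
\]
The {\em response matrix} of a bounded query $q$ is the $m\times d$ matrix
\[
A[q]=\E\big\{q(z)\,S(\<x,\theta\>,y)\,(P_\theta x)^\sT\ \big|\ \theta\big\},
\]
where $z=(x,y)$ is a fresh record. For any matrix $J$ with $\|J\|_F=1$ we have $\E|JP_\theta x|\le1$, and $P_\theta x$ is independent of the score. By duality,
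\begin{equation}\label{eq:Abound}
\|A[q]\|_F\le\kappa(1)\,\|q\|_\infty .
\end{equation}
Fix a rational $T\in[0,1]$, and set
\[
A_t=A[q_t],\qquad B=\int_0^TA_t^\sT\,\de W_t,\qquad u=g_T\,P_\theta v_T .
\]
By \eqref{eq:budget}, \eqref{eq:Abound} and the Burkholder--Davis--Gundy inequality, each moment of $|B|$ is bounded independently of $d$, $m$ and $T$.

The following identity is an exact version of the score attack \cite{CWZ23}. Its new feature is a weight $\Phi$ that may depend on the hidden noise $W$.

\begin{lemma}\label{lem:score} {\bf (Score Identity.)}
Let $H_t$ be a piecewise constant, $(\cF_t)$-predictable matrix with $m$ rows. Let $\varphi$ be an $\cF_T$-measurable scalar. Let $h$ be a vector that depends on the observations up to time $T$, and smoothly on $\theta$. Suppose that $\|H_t\|_F$, $|\varphi|$, $|h|$ and $\|\nabla_\theta h\|_\op$ are tame, and put
\[
\Phi=\varphi+\Big\<h,\int_0^TH_t^\sT\,\de W_t\Big\>.
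\]
Then
\begin{equation}\label{eq:score}
\E\{\Phi\,s_T\}=a\,\E\{\Phi\,\<u,B\>\}-a\,\E\int_0^T\<H_th,A_tu\>\,\de t+o(1).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:moments}
We have $|u|^2\le s_T+o(1)$, with an error that vanishes in every $L^j$. For each $j\ge1$, $\limsup_d\E\,s_T^j$ is bounded by a constant that does not depend on $T$.
\end{lemma}

In particular, there is a constant $C$ such that, for all rational $t$ and all $\eps\le1/2$,
\begin{equation}\label{eq:away}
\limsup_d\ \P(\rho_t>1-\eps)\le C\eps .
\end{equation}
Hence $g_t$ is bounded in probability, and $g_t(1-\rho_t)\to1$ in probability.

\subsection{What One Query Can See}

Suppose the analyst's current guess is $w=|w|\,\hw$, with $\hw$ a unit vector. Write $\theta=c\,\hw+\bar c\,\omega$, with $\omega$ a unit vector orthogonal to $\hw$. Put $e=\bar c\,\hw-c\,\omega$, so that $P_\theta\hw=\bar c\,e$. Moving $\theta$ along $e$ changes its overlap with the guess, and we call $e$ the {\em radial} direction. For a query with $\|q\|_\infty\le1$, define
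\begin{align*}
\bar A&=\int\E_x\big\{q(x,y)\,\bar f_{|w|}(\<x,\hw\>,y)\,(P_{\hw}x)^\sT\big\}\,\nu(\de y),\\
\alpha&=\int\E_x\big\{q(x,y)\,\bar f^\circ_{|w|}(\<x,\hw\>,y)\big\}\,\nu(\de y).
\end{align*}
Neither depends on $\theta$. The argument for \eqref{eq:Abound} gives
\begin{equation}\label{eq:Abar}
\|\bar A\|_F\le\kappa(|w|^2),\qquad \bar Aw=0,\qquad |\alpha|\le\kappa(1).
\end{equation}

\begin{lemma}\label{lem:kernel} {\bf (Structure of the Response.)}
For each $\eps\in(0,1)$ there is $\eta>0$, depending only on $\eps$ and the link, with the following property. Let $q$ and $w$ be fixed, with $\|q\|_\infty\le1$ and $|w|^2\le1-\eps$. Let $\theta$ be any random unit vector with $\|\E(\theta-w)(\theta-w)^\sT\|_\op\le\eta$. Then
\[
\E\,\big\|A[q]-\bar A-\alpha e^\sT\big\|_F^2\le\eps .
\]
\end{lemma}

So, outside the radial direction, a query responds only to the smoothed score. The proof uses the near-orthogonality of Hermite polynomials in random directions, familiar from statistical query bounds \cite{DKS17,DPLB24}.

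\subsection{The Envelope}

Let $T>0$ be rational, and let $\tau_l=lT/L$ for $l=0,\dots,L$. For $t\in(\tau_l,\tau_{l+1}]$ put
\[
w_t=v_{\tau_l},\qquad \beta_t=\sqrt{s_{\tau_l}} .
\]
Let $\bar A_t,\alpha_t,e_t$ be the quantities above for the query $q_t$ and the guess $w_t$. Define
\[
\bar B=\int_0^T\bar A_t^\sT\,\de W_t,\qquad X=a\<u,\bar B\>,\qquad N=a\int_0^T\beta_t\<\alpha_t,\de W_t\>.
\]
For scalar random variables, write $U\approx U'$ if $\lim_{L\to\infty}\limsup_d\E|U-U'|^j=0$ for every $j\ge1$.

\begin{lemma}\label{lem:split}
We have
\[
a\<u,B\>\approx X+N,\qquad \int_0^T|\bar A_tu|^2\,\de t\approx0,\qquad \int_0^T|A_tu-\beta_t\alpha_t|^2\,\de t\approx0 .
\]
\end{lemma}

The radial term $N$ need not be small. It has mean zero, but this alone would allow an algorithm to gamble, and to beat the differential equation with some fixed probability. The next lemma excludes that. It comes from the choice $\Phi=s_T-X+N$ in the score identity.

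\begin{lemma}\label{lem:cancel} {\bf (The Radial Term Cancels.)} We have $s_T\approx X$.
\end{lemma}

It remains to bound $X$, which involves only the matrices $\bar A_t$.

\begin{propo}\label{prop:envelope}
For every rational $T\in(0,1]$ and every $\eps>0$,
\begin{equation}\label{eq:envelope}
\P\Big(s_T>a^2\int_0^T\kappa(\rho_t)^2\,\de t+\eps\Big)\to0 .
\end{equation}
Consequently, $\P(\rho_1>\rho_*+\eps)\to0$ for every $\eps>0$.
\end{propo}

\section{Minimax Risk}

\subsection{Noisy-Sum Algorithms}

\begin{thm}\label{thm:main}
Consider the model \eqref{eq:model} under $CL(a)$.
\begin{itemize}
\item Let $\theta$ be uniform on the sphere. The outputs of any sequence of noisy-sum algorithms with budget $\mu$ obey
\[
\liminf_d\ \E|\htheta-\theta|^2\ge\frac1{1+s_*}.
\]
If the outputs are unit vectors, then $\P(\<\htheta,\theta\>^2>\rho_*+\eps)\to0$ for every $\eps>0$.
\item For every $\eps>0$ there are noisy-sum algorithms with budget $\mu$, and with a number of rounds independent of $d$, such that
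\[
\limsup_d\ \sup_{|\theta|=1}\E|\htheta-\theta|^2\le\frac1{1+s_*}+\eps .
\]
\end{itemize}
Consequently \eqref{eq:main} holds.
\end{thm}

\begin{coro}\label{coro:linear}
Let $y=\<x,\theta\>+N(0,\sigma^2)$ with $\sigma>0$. The limit in \eqref{eq:main} is the unique $R\in(0,1)$ with
\[
\frac\pi2\Big\{\sigma^2\Big(\frac1R-1\Big)+\log\frac1R\Big\}=a^2 .
\]
In particular $R>e^{-2a^2/\pi}$ for every $\sigma>0$.
\end{coro}

\subsection{Arbitrary Private Estimators}

\begin{thm}\label{thm:central}
Let $\theta$ be uniform on the sphere. Under $CL(a)$, every sequence of estimators that satisfies \eqref{eq:chi} obeys
\[
\liminf_d\ \E|\htheta-\theta|^2\ge\frac1{1+a^2\kappa(1)^2}.
\]
\end{thm}

\begin{coro}\label{coro:binary}
Let $y\in\{\pm1\}$, with $p(1\mid t)$ nondecreasing and nonconstant, and put $\kappa=2\,\E\,p'(1\mid G_1)$. Under $CL(a)$,
\[
\inf_{\mu\text{\rm-GDP }\htheta}\ \sup_{|\theta|=1}\ \E|\htheta-\theta|^2\ \longrightarrow\ \frac1{1+a^2\kappa^2}.
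\]
The limit is attained by rescaling the single noisy sum $\mu\sum_iy_ix_i/|x_i|+N(0,I_d)$ and projecting it on the unit ball.
\end{coro}

\begin{coro}\label{coro:break}
Suppose that $\kappa(0)=0$ and that $y$ is not independent of $x$. Let $\theta$ be uniform on the sphere.
\begin{itemize}
\item For every $a$, the unit outputs of any sequence of noisy-sum algorithms obey $\<\htheta,\theta\>\to0$ in probability.
\item There are $a_0,c_0>0$ such that, for $a>a_0$, some $\mu$-GDP estimators with unit outputs obey $\P(|\<\htheta,\theta\>|>c_0)\to1$.
\end{itemize}
\end{coro}

\section{Discussion}

At the critical sample size, the tuning problem for noisy sums has a complete solution. Spend the budget evenly, and query the normalized covariate times the sign of the smoothed score. No change of architecture, loss or iteration count improves on this. For monotone binary links, no other private estimator does either.

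The theorems have limits. They assume a known link, a known signal norm and an isotropic Gaussian design. They concern $\mu\to0$, and do not settle the regime of \cite{DTZ24,BLSM25}, where $\mu$ and $n/d$ stay fixed and sampling error also matters.

Definition \ref{def:alg} does not cover privacy amplification by secret subsampling, shuffling or hidden iterates. Nor does it cover accounting that charges each record for its realized query norms \cite{FZ21}. Theorem \ref{thm:central} applies to such methods whenever they satisfy \eqref{eq:chi}. We do not know whether its bound is attainable when $\kappa$ is not constant.

\section*{Appendix: Proofs}

\subsection*{Proof of Lemma \ref{lem:kappa}}

The map $O_c(t_1,t_2)=(ct_1+\bar ct_2,\ \bar ct_1-ct_2)$ preserves Gaussian measure and depends continuously on $c$. We have $f_c=f_1\circ O_c$ and $f_c^\circ=(t_2f_1)\circ O_c$. Continuity in $L^1$ follows by approximating with kernels that are bounded and continuous in $(t_1,t_2)$. This also gives the continuity of $\kappa$.

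Let $(\mathsf B_r)$ be a scalar Brownian motion, and let $y\sim p(\cdot\mid\mathsf B_1)$. Then $\kappa(\rho)$ is the $L^1$ norm of $\E[S(\mathsf B_1,y)\mid y,(\mathsf B_r)_{r\le\rho}]$. This is a martingale in $\rho$, so $\kappa$ is nondecreasing.

Let $r_c(G_1,G_2)$ be the density of a standard normal pair with correlation $c$, relative to an independent pair. Then $\E(r_c-1)^2=c^2/(1-c^2)$. Put $j(t)=\int|p'(y\mid t)|\,\nu(\de y)$, so that $\E\,j(G_2)^2\le I$. Now
\[
\|\bar f_c-\bar f_0\|_1\le\E\{j(G_2)\,|r_c-1|\}\le\sqrt{I\,c^2/(1-c^2)} .
\]
Take $c^2=s/(1+s)$. \qed

\subsection*{Proof of Proposition \ref{prop:upper}}

The algorithm is rotation equivariant, so its risk does not depend on $\theta$. Note that $n/d\to\infty$. For each $\psi=\psi_k$ we claim that
\begin{equation}\label{eq:lln}
\sup_{|v|=1}\Big|\frac1n\sum_i\psi(\<x_i,v\>,y_i)\,\frac{\sqrt d\,x_i}{|x_i|}-\E\{\psi(\<x,v\>,y)\,x\}\Big|\to0
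\end{equation}
in probability.

The design matrix has operator norm $O(\sqrt n)$ with probability tending to one. Also $n^{-1}\sum_i(\sqrt d/|x_i|-1)^2\to0$ in probability. So we may drop the factors $\sqrt d/|x_i|$. The inner product of the remaining average with a unit vector $v'$ is then $O(1)$-Lipschitz in $(v,v')$, and so is its expectation. For fixed $(v,v')$ it is an average of i.i.d.\ sub-Gaussian variables. A union bound over a net of size $e^{O(d)}$ proves \eqref{eq:lln}.

Gaussian integration by parts gives
\[
\E\{\psi_k(\<x,v\>,y)\,x\}=b(c)\,\theta+b'(c)\,v,\qquad c=\<v,\theta\>.
\]
Here $b(c)$ and $b'(c)$ are defined like $b_k$ and $b_k'$, with $c$ in place of $c_k$. They are continuous in $c$, by the argument of Lemma \ref{lem:kappa}.

Suppose that $\<\hv_k,\theta\>\to c_k$ in probability, as is true for $k=0$. Then \eqref{eq:lln} gives
\[
V_{k+1}-V_k=\frac{a^2b_k^2}{K}\,\theta+\frac{ab_k}{\sqrt K}\,\frac{W_k}{\sqrt d}+o_P(1),
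\]
with the error measured in Euclidean norm. By induction,
\[
V_{k+1}=s^{(k+1)}\theta+\sqrt{s^{(k+1)}/d}\ \Xi'+o_P(1),\qquad \Xi'\sim N(0,I_d).
\]
Hence $\<\hv_{k+1},\theta\>\to c_{k+1}$, which continues the induction. At the end, $V_K/(1+s^{(K)})$ has limiting norm below $1$ and limiting squared error $1/(1+s^{(K)})$. Bounded convergence gives the risk.

Mollifying ${\rm sign}\,\bar f_{c_k}$ in $t$ brings $b_k$ arbitrarily close to $\kappa(c_k^2)=k(s^{(k)})$. The function $k$ is uniformly continuous and at least $\kappa(0)>0$. So each step contributes $(1+o(1))a^2/K$ to $\int\de r/k(r)^2$, uniformly, as $K\to\infty$ and the mollification vanishes. Thus $s^{(K)}\to s_*$. \qed

\subsection*{Proof of Lemma \ref{lem:pin}}

Realize $Z$ as the value at time $\gamma$ of a Brownian motion with drift $\theta$; this value is sufficient for the path. Fix $t$. As $\gamma$ varies, the posterior mean is a martingale in the unit ball, whose diffusion matrix is the posterior covariance \cite{Eld20,EM22}. It\^o's isometry gives
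\[
\int_0^{\sqrt d}\E\|C_t\|_F^2\,\de\gamma\le1 .
\]
Fix a probability measure on $[0,1]$ that dominates half of Lebesgue measure and charges every rational. Integrate the last display over $t$ against it. For some $\gamma\le\sqrt d$, the average of $\E\|C_t\|_F^2$ is then at most $d^{-1/2}$. Conclude by $\|C_t\|_\op\le\|C_t\|_F$ and Cauchy--Schwarz. \qed

\subsection*{Proof of Lemma \ref{lem:score}}

Write $\xi=\int_0^TH_t^\sT\de W_t$ and $S_i=S(\<x_i,\theta\>,y_i)$. The symbol $O^*(\cdot)$ hides tame factors, and is uniform in $i$.

{\em Integration by parts.} Condition on the seed, $Z$, the path $Y$ and all the records. This fixes $W$, and therefore $\xi$. The conditional density of $\theta$ is proportional to $e^{\<Z,\theta\>}\prod_ip(y_i\mid\<x_i,\theta\>)$. Apply \eqref{eq:ibp} to the field $\Phi u$:
\[
(d-1)\,\E\{\Phi\,g_T\<\theta,v_T\>\}=\E\<\nabla_\theta\Phi,u\>+\E\{\Phi\<u,Z\>\}+\sum_i\E\{\Phi\,S_i\<u,x_i\>\}.
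\]
The first term on the right is $O^*(1)$. The second is $O^*(d^{3/4})$, because $\<u,Z\>=\sqrt\gamma\<u,\Xi\>$. Dividing by $d$ and using \eqref{eq:pure},
\begin{equation}\label{eq:stein}
\E\{\Phi\,s_T\}=\frac1d\sum_i\E\{\Phi\,S_i\<u,x_i\>\}+o(1).
\end{equation}

{\em Leaving one record out.} Put
\[
W^i_t=W_t+\mu\int_0^tq_{r,i}(z_i)\,\de r,\qquad M=\int_0^T\<q_{t,i}(z_i),\de W^i_t\>.
\]
By \eqref{eq:budget}, the quadratic variation of $M$ obeys $[M]\le1$. Define $\P^i$, up to time $T$, by
\[
\frac{\de\P}{\de\P^i}=\Lambda=\exp\big(\mu M-\mu^2[M]/2\big).
\]
By Girsanov's theorem, under $\P^i$ the process $W^i$ is a Brownian motion independent of $\theta$, the records, the seed and $Z$. The joint law of these variables is unchanged. Moreover
\[
\de Y_t=\mu\sum_{j\ne i}q_{t,j}(z_j)\,\de t+\de W^i_t .
\]
So under $\P^i$, given $\theta$, the record $z_i$ is independent of the seed, $Z$, $Y$ and $W^i$. In every $L^j$ we have $\Lambda^{\pm1}=1+O(\mu)$ and $\Lambda=1+\mu M+O(\mu^2)$.

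Write $\xi=\xi^i-\mu\Delta$, where
\[
\xi^i=\int_0^TH_t^\sT\de W^i_t,\qquad \Delta=\int_0^TH_t^\sT q_{t,i}(z_i)\,\de t .
\]
Note that $|\Delta|$ is tame. With $\Phi^i=\varphi+\<h,\xi^i\>$, we obtain in every $L^j(\P^i)$
\[
\Lambda\Phi=\Phi^i+\mu\,\Phi^iM-\mu\<h,\Delta\>+O^*(\mu^2).
\]
Since $u\perp\theta$, under $\P^i$ the variable $\<u,x_i\>$ is conditionally $N(0,|u|^2)$ and independent of $S_i$. Also $\E^iS_i^2=I$. Multiply the last display by $S_i\<u,x_i\>$ and take expectations. H\"older's inequality bounds the remainder by $O^*(\mu^2)$.

In the other three terms, average over $z_i$ first. The term $\Phi^i$ contributes zero. The integrals are finite sums, so Fubini's theorem applies to the remaining two. With $A_{t,i}=A[q_{t,i}]$, it yields
\[
\E\{\Phi S_i\<u,x_i\>\}=\mu\,\E^i\Big\{\Phi^i\Big\<u,\int_0^TA_{t,i}^\sT\de W^i_t\Big\>-\int_0^T\<H_th,A_{t,i}u\>\,\de t\Big\}+O^*(\mu^2).
\]

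{\em Putting the record back.} Replace $\P^i$ by $\P$, and $W^i$ by $W$, in the last expectation. By \eqref{eq:budget}, \eqref{eq:Abound} and $\Lambda^{-1}=1+O(\mu)$, the expectation changes by $O^*(\mu)$. Sum over $i$, using $\sum_iA_{t,i}=nA_t$, and insert the result in \eqref{eq:stein}. The total error is $O^*(n\mu^2/d)=O^*(\mu)=o(1)$. \qed

\subsection*{Proof of Lemma \ref{lem:moments}}

We have $|u|^2=g_T^2(\rho_T-\<\theta,v_T\>^2)$. By \eqref{eq:pure} and boundedness, $\<\theta,v_T\>-\rho_T$ is polynomially small in $d$ in every $L^j$. Up to an error of the same kind, $|u|^2$ therefore equals $g_T^2\rho_T(1-\rho_T)$, which is at most $s_T$.

Apply Lemma \ref{lem:score} with $\Phi=s_T^{j-1}$ and $h=0$. By H\"older's inequality,
\[
\E s_T^j\le a\,\E\{s_T^{j-1/2}|B|\}+o(1)\le a\,(\E s_T^j)^{1-\frac1{2j}}\,(\E|B|^{2j})^{\frac1{2j}}+o(1).
\]
Hence $\limsup_d\E s_T^j\le\limsup_da^{2j}\,\E|B|^{2j}$. \qed

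\subsection*{Proof of Lemma \ref{lem:kernel}}

Let $x_\perp$ be the component of $x$ orthogonal to $\hw$ and $\omega$. For a kernel $f$ define
\begin{align*}
{\sf M}f&=\int\E_x\{q(x,y)\,f(\<x,\hw\>,\<x,\omega\>,y)\,x_\perp^\sT\}\,\nu(\de y),\\
{\sf m}f&=\int\E_x\{q(x,y)\,f(\<x,\hw\>,\<x,\omega\>,y)\}\,\nu(\de y).
\end{align*}
As in \eqref{eq:Abound}, both $\|{\sf M}f\|_F$ and $|{\sf m}f|$ are at most $\|f\|_1$. Since $P_\theta x=x_\perp+\<x,e\>e$,
\[
A[q]={\sf M}f_c+({\sf m}f_c^\circ)\,e^\sT .
\]
Below, ``small'' means tending to zero in mean square as $\eta\to0$, uniformly in $d$, $m$, $q$, $w$ and the law of $\theta$. All the quantities involved are bounded.

We have $\E(c-|w|)^2\le\eta$. By Lemma \ref{lem:kappa}, replacing $f_c,f_c^\circ$ by $f_{|w|},f^\circ_{|w|}$ therefore makes a small error. Also, the event $\Omega=\{\bar c^2\ge\eps/2\}$ has probability at least $1-16\eta/\eps^2$. Since $\bar c\,\omega=P_{\hw}(\theta-w)$, we have $\|\E\{\omega\omega^\sT1_\Omega\}\|_\op\le2\eta/\eps$. So contracting one index of a fixed tensor ${\sf T}$ with $\omega$ gives
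\begin{equation}\label{eq:contract}
\E\{\|{\sf T}(\omega,\cdot)\|_F^2\,1_\Omega\}\le(2\eta/\eps)\,\|{\sf T}\|_F^2 .
\end{equation}

Consider first the averaged kernels. We have ${\sf m}\bar f^\circ_{|w|}=\alpha$ and ${\sf M}\bar f_{|w|}=\bar A-\bar A\omega\omega^\sT$. The last term is small by \eqref{eq:contract}.

It remains to treat $f_{|w|}-\bar f_{|w|}$ and $f^\circ_{|w|}-\bar f^\circ_{|w|}$. As $|w|$ ranges over $[0,1]$, these form a compact subset of $L^1$, and each has mean zero in $t_2$. Polynomials are dense in Gaussian $L^1$. So, to any prescribed accuracy, each of these kernels may be replaced by one of finitely many finite sums of terms
\[
f={\rm He}_j(t_2)\,\varrho(t_1,y),\qquad j\ge1,\qquad \sup_{t_1}\int|\varrho(t_1,y)|\,\nu(\de y)<\infty .
\]
Here ${\rm He}_j$ is the $j$th Hermite polynomial. It suffices to show that ${\sf M}f$ and ${\sf m}f$ are small for one such term.

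The function $\tilde q(x)=\int q(x,y)\varrho(\<x,\hw\>,y)\,\nu(\de y)$ is bounded and does not depend on $\theta$. Let ${\bf H}_j(x)$ be the Hermite tensor of order $j$, and let ${\sf T}_j=\E\{\tilde q(x)\otimes{\bf H}_j(x)\}$. Bessel's inequality gives $\|{\sf T}_j\|_F^2\le j!\,\|\tilde q\|_\infty^2$. Now ${\sf m}f={\sf T}_j(\omega,\dots,\omega)$. Likewise ${\sf M}f$ is ${\sf T}_{j+1}(\omega,\dots,\omega,\cdot)$, with its last index projected orthogonally to $\hw$ and $\omega$. Each involves at least one contraction with $\omega$, and further contractions do not increase the norm. Both are small by \eqref{eq:contract}. \qed

\subsection*{Proof of Lemma \ref{lem:split}}

By Lemma \ref{lem:moments} and the Burkholder--Davis--Gundy inequality, the variables $s_T$, $|u|$, $|B|$, $|\bar B|$, $N$ and $\int_0^T\beta_t^2\,\de t$ have moments whose upper limits in $d$ are bounded independently of $L$. It therefore suffices to prove each claim in probability, as $d\to\infty$ and then $L\to\infty$.

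Since $v_t$ is a martingale in the unit ball,
\begin{equation}\label{eq:grid}
\E\int_0^T|v_t-w_t|^2\,\de t\le1/L .
\end{equation}
Put $\eta_t=\|\E[(\theta-w_t)(\theta-w_t)^\sT\mid\cF_t]\|_\op$. Then $\eta_t\le\|C_t\|_\op+|v_t-w_t|^2$. By Lemma \ref{lem:pin}, $\E\int_0^T\eta_t\,\de t\le1/L+o(1)$.

Write $A_t=\bar A_t+\alpha_te_t^\sT+E_t$, and note that $\|E_t\|_F\le3\kappa(1)$. Apply Lemma \ref{lem:kernel} conditionally on $\cF_t$. Its hypotheses fail only if $\eta_t>\eta$ or $|w_t|^2>1-\eps$. These events are controlled by the bound on $\eta_t$ and by \eqref{eq:away}. Since $\eps$ is arbitrary,
\begin{equation}\label{eq:E}
\int_0^T\|E_t\|_F^2\,\de t\approx0 .
\end{equation}

Next we evaluate the radial coefficient. Fix $L$, and take $t\in(\tau_l,\tau_{l+1}]$ and $w=v_{\tau_l}$. Since $u\perp\theta$,
\[
\<u,e_t\>=g_T\,\frac{\<v_T,\hw\>-\<\theta,v_T\>\<\theta,\hw\>}{\sqrt{1-\<\theta,\hw\>^2}} .
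\]
By \eqref{eq:pure}, $\<\theta,v_T\>=\rho_T+o_P(1)$, and $\<\theta,\hw\>-|w|\to0$ in $L^2$. Conditioning the latter on $\cF_T$ gives $\<v_T,\hw\>=|w|+o_P(1)$. Using \eqref{eq:away},
\begin{equation}\label{eq:radial}
\<u,e_t\>=g_T(1-\rho_T)\,\frac{|w|}{\sqrt{1-|w|^2}}+o_P(1)=\beta_t+o_P(1).
\end{equation}
Both $e_t$ and $\beta_t$ are constant on each of the $L$ intervals. The process $W$ remains a Brownian motion when $\theta$ and the records are added to the filtration. So \eqref{eq:E}, It\^o's isometry and \eqref{eq:radial} give the first claim.

By \eqref{eq:Abar},
\[
\E[|\bar A_t\theta|^2\mid\cF_t]=\E[|\bar A_t(\theta-w_t)|^2\mid\cF_t]\le\kappa(1)^2\eta_t .
\]
Jensen's inequality gives $\E|\bar A_tv_T|^2\le\E|\bar A_t\theta|^2$. Since $|\bar A_tu|\le g_T(|\bar A_tv_T|+|\bar A_t\theta|)$ and $g_T$ is bounded in probability, the second claim follows.

Finally $A_tu=\bar A_tu+\<u,e_t\>\alpha_t+E_tu$. So the third claim follows from the second, \eqref{eq:E} and \eqref{eq:radial}. \qed

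\subsection*{Proof of Lemma \ref{lem:cancel}}

Apply Lemma \ref{lem:score} with
\[
\varphi=s_T,\qquad H_t=(\bar A_t,\ \beta_t\alpha_t),\qquad h=a\,(-u,\ 1).
\]
Here $H_t$ is an $m\times(d+1)$ matrix, and all the hypotheses hold. Then $\Phi=s_T-X+N$ and $H_th=a(\beta_t\alpha_t-\bar A_tu)$. By Lemma \ref{lem:split},
\[
a\int_0^T\<H_th,A_tu\>\,\de t\ \approx\ Q:=a^2\int_0^T\beta_t^2|\alpha_t|^2\,\de t .
\]
Since also $a\<u,B\>\approx X+N$, the identity \eqref{eq:score} becomes
\[
\E\{(s_T-X+N)(s_T-X-N)\}+\E Q\ \longrightarrow\ 0,
\]
as $d\to\infty$ and then $L\to\infty$. But $Q$ is the quadratic variation of $N$, so $\E N^2=\E Q$. Therefore $\E(s_T-X)^2\to0$. Bounded moments extend this to every $L^j$. \qed

\subsection*{Proof of Proposition \ref{prop:envelope}}

Put $\Gamma=\int_0^T\bar A_t^\sT\bar A_t\,\de t$. We use the method of mixtures \cite{PKL04,APS11}. For each fixed $b\in\reals^d$, we have $\E\exp(\<b,\bar B\>-b^\sT\Gamma b/2)\le1$. Averaging over $b\sim N(0,\lambda I_d)$ gives
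\[
\E\Big\{\det(I_d+\lambda\Gamma)^{-1/2}\exp\Big(\frac\lambda2\,\bar B^\sT(I_d+\lambda\Gamma)^{-1}\bar B\Big)\Big\}\le1 .
\]
Now $\log\det(I_d+\lambda\Gamma)\le\lambda\Tr\,\Gamma$. By Markov's inequality, with probability at least $1-e^{-\sqrt\lambda/2}$,
\[
\bar B^\sT(I_d+\lambda\Gamma)^{-1}\bar B\le\Tr\,\Gamma+\lambda^{-1/2}.
\]
On this event Cauchy--Schwarz yields
\[
X^2\le a^2\,\big(|u|^2+\lambda\,u^\sT\Gamma u\big)\,\big(\Tr\,\Gamma+\lambda^{-1/2}\big).
\]
We have $X\approx s_T$ by Lemma \ref{lem:cancel}, $|u|^2\le s_T+o(1)$ by Lemma \ref{lem:moments}, and $u^\sT\Gamma u\approx0$ by Lemma \ref{lem:split}. By \eqref{eq:Abar}, \eqref{eq:grid} and the continuity of $\kappa$,
\[
\Tr\,\Gamma\le\int_0^T\kappa(|w_t|^2)^2\,\de t\approx\int_0^T\kappa(\rho_t)^2\,\de t .
\]
Let $d\to\infty$, then $L\to\infty$, then $\lambda\to\infty$. This proves \eqref{eq:envelope}, which involves neither $L$ nor $\lambda$.

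For the second assertion, let $\bar\rho(t)=\inf\{r:\P(\rho_t>r)\to0\}$. Since $v_t$ is a martingale, $\E(|v_t|-r)_+$ is nondecreasing in $t$. Hence $\bar\rho$ is nondecreasing. Put
\[
J(T)=a^2\int_0^T\kappa(\bar\rho(t))^2\,\de t .
\]
As $\kappa$ is continuous and nondecreasing, bounded convergence gives
\[
\E\int_0^1\big(\kappa(\rho_t)^2-\kappa(\bar\rho(t))^2\big)_+\,\de t\to0 .
\]
So \eqref{eq:envelope} and $\zeta\to0$ imply $\bar\rho(T)\le J(T)/(1+J(T))$ for rational $T>0$. By monotonicity of $\bar\rho$ and continuity of $J$, this holds for all $T\in[0,1]$.

Therefore $J'\le a^2k(J)^2$ almost everywhere. For every $\eps>0$ it follows that
\[
\int_0^{J(1)}\frac{\de r}{(k(r)+\eps)^2}\le a^2 .
\]
Letting $\eps\downarrow0$ gives $J(1)\le s_*$, and so $\bar\rho(1)\le\rho_*$. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

The output $\htheta$ is $\cF_1$-measurable, so $\E|\htheta-\theta|^2\ge1-\E\rho_1$. If $|\htheta|=1$, then \eqref{eq:pure} gives
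\[
|\<\htheta,\theta\>|=|\<\htheta,v_1\>|+o_P(1)\le\sqrt{\rho_1}+o_P(1).
\]
Both lower bounds now follow from Proposition \ref{prop:envelope}.

The upper bound is Proposition \ref{prop:upper} when $\kappa(0)>0$. When $\kappa(0)=0$, take $\htheta=0$. \qed

\subsection*{Proof of Corollary \ref{coro:linear}}

Here $\bar f_{\sqrt\rho}(t,\cdot)$ is, up to sign, the derivative of a normal density with variance $\sigma^2+1-\rho$. Hence
\[
\frac1{k(s)^2}=\frac\pi2\Big(\sigma^2+\frac1{1+s}\Big).
\]
Integrate from $0$ to $s_*=1/R-1$. \qed

\subsection*{Proof of Theorem \ref{thm:central}}

This is the argument of \cite{CWZ23}, with the constant retained. Let $v=\E[\theta\mid\htheta]$, $u=P_\theta v$ and $\rho=\E|v|^2=\E\<\theta,v\>$. The risk is at least $1-\rho$. Also
\[
\E|u|^2=\rho-\E\<\theta,v\>^2\le\rho(1-\rho).
\]
Applying \eqref{eq:ibp} conditionally on the data and the output gives
\[
(d-1)\rho=\sum_i\E\{S_i\<u,x_i\>\}.
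\]

Let $u^i$ be the same function of $\theta$ and the output, when the algorithm is run on $D^{-i}$. Given $\theta$, the vector $u^i$ is independent of $z_i$, so $\E\{S_i\<u^i,x_i\>\}=0$. Put $\chi^2=e^{\mu^2}-1$. By \eqref{eq:chi} and Cauchy--Schwarz,
\[
\big|\E[\<u,x_i\>\mid\theta,D]-\E[\<u^i,x_i\>\mid\theta,D]\big|\le\chi\,\E[\<u^i,x_i\>^2\mid\theta,D]^{1/2}.
\]
Multiply by $|S_i|$ and average. Since $P_\theta x_i$ is independent of $S_i$, Jensen's inequality gives
\[
\E\{S_i\<u,x_i\>\}\le\chi\,\kappa(1)\,(\E|u^i|^2)^{1/2}.
\]
As $|u|\le1$, \eqref{eq:chi} also gives $\E|u^i|^2\le\E|u|^2+\chi$. Finally, $n\chi/(d-1)\to a$. So every limit point of $\rho$ obeys $\rho^2\le a^2\kappa(1)^2\rho(1-\rho)$, that is, $1-\rho\ge1/(1+a^2\kappa(1)^2)$. \qed

\subsection*{Proof of Corollary \ref{coro:binary}}

Since $p'(y\mid t)=y\,p'(1\mid t)$ and $p'(1\mid t)\ge0$, there is no cancellation in \eqref{eq:kappa}. Thus $\kappa(\rho)=\kappa$ for all $\rho$, and Theorem \ref{thm:central} gives the lower bound. For the upper bound, use Proposition \ref{prop:upper} with $K=1$ and $\psi_0(t,y)=y$. Then $b_0=\kappa$ and $b_0'=0$. \qed

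\subsection*{Proof of Corollary \ref{coro:break}}

The first assertion follows from Theorem \ref{thm:main}, since $\rho_*=0$ by Lemma \ref{lem:kappa}.

For the second, let $\ell(t,y)\in[0,1]$ be uniformly Lipschitz in $t$. For a unit vector $\theta'$, write $F(\<\theta',\theta\>)=\E\,\ell(\<x,\theta'\>,y)$. The function $F$ is continuous. Because $y$ depends on $\<x,\theta\>$, we can choose $\ell$ with $F(1)>F(0)$. Pick $\Delta,c_0>0$ and $r_0\in(0,1)$ such that
\[
F(c)\le F(1)-4\Delta\ \ \text{for }|c|\le c_0,\qquad F(\<\theta',\theta\>)\ge F(1)-\Delta\ \ \text{for }|\theta'-\theta|\le r_0 .
\]
Following \cite{MT07}, draw $\htheta$ from the density on the sphere proportional to
\[
\exp\Big\{\frac\mu2\sum_i\ell(\<x_i,\theta'\>,y_i)\Big\}.
\]
Deleting a record changes this density by a factor of at most $e^{\mu/2}$. Pure $\eps_0$-privacy implies $\mu'$-GDP, where $\mu'/2$ is the standard normal quantile of $e^{\eps_0}/(1+e^{\eps_0})$ \cite{DRS22}. Since $\mu'\sim\sqrt{\pi/2}\,\eps_0$ as $\eps_0\to0$, our estimator is $\mu$-GDP for small $\mu$.

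By the net argument for \eqref{eq:lln}, with probability tending to one the empirical average of $\ell$ is within $\Delta$ of its mean, uniformly in $\theta'$. A cap of radius $r_0$ has uniform measure at least $(r_0/3)^d$. On this event the conditional probability that $|\<\htheta,\theta\>|\le c_0$ is therefore at most
\[
(3/r_0)^d\,e^{-n\mu\Delta/2}.
\]
This tends to zero when $a>a_0=2\log(3/r_0)/\Delta$. \qed

\end{document}
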